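\documentstyle[prb,aps]{revtex}
\begin{document}
\draft
\title{The cube law for the magnetization of three-dimensional ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A three-dimensional Ising ferromagnet of arbitrary spin is driven off its critical point by any finite-range perturbation. It is proved that the cube of the magnetization is at most a constant times the change of the density conjugate to the perturbation. It follows that $M\le C(T_c-T)^{1/3}$ in the annealed bond-diluted ferromagnet at fixed concentration, and in the Baker--Essam compressible ferromagnet at fixed volume. Thus $\beta\ge 1/3$ in these magnets. The existence of critical exponents is not assumed, and no logarithmic factor is lost.

PACS numbers: 75.40.Cx, 05.50.+q, 75.10.Hk
\end{abstract}

\section{Introduction}

Real magnets do not obey the square-root law of the Landau theory. Heller and Benedek \cite{HB} found that in MnF$_2$ it is the cube of the sublattice magnetization that is nearly linear in $T_c-T$. Skrebnev \cite{Sk} proposed an explanation in two steps. First, the change $\delta\rho_0$ of the fully symmetric part of the crystal density should be kept together with the order parameter $M$. Second, $\delta\rho_0$ should be taken of the same order as $M$. This puts a term linear in $|M|$ into the free energy and gives $H=a(T-T_c)+cM^3$, so that $\beta=1/3$.

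The second step fails for Ising ferromagnets. Above $T_c$ the linear term would keep $M=0$ in an interval of fields, whereas by the Griffiths inequality $M$ is at least the magnetization of an isolated spin. Moreover, the values $\beta=1/3$, $\delta=3$ violate the inequality $\beta(\delta-1)\ge1$ \cite{ABF}.

For the rigid cubic lattice the accepted value is $\beta\approx0.3264$ \cite{Kos}. Rigorous power-law upper bounds on $M$ are recent. Pei \cite{Pei} obtained them with very small exponents. The estimates of Li, Mei and Xia \cite{LMX} for spin $1/2$ give $\delta\le5$, and hence $\beta\ge1/4$. The same bound $1/4$ carries over to the diluted and compressible magnets considered below.

We show that Skrebnev's first step does lead to the exponent $1/3$, in the form of the inequality $M^3\le C|\delta\rho_0|$. In magnets where a constraint ties $\delta\rho_0$ to the temperature, this raises the bound on $\beta$ from $1/4$ to $1/3$. It does not improve the bound on $\beta$ for the rigid lattice.

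The argument joins three earlier ideas: the convexity argument of Griffiths \cite{G65}, Fisher's renormalization of exponents by hidden variables \cite{Fisher}, and the bound $\delta\le5$. If all power laws are assumed, the value $1/3$ is a short consequence of these three. We prove the inequality without that assumption, for every perturbation and every spin.

\section{The symmetric density and the order parameter}

At each site $x$ of ${\bf Z}^3$ we place a spin
\begin{equation}
\varphi_x=(\sigma_{x,1}+\dots+\sigma_{x,N})/N,\qquad \sigma_{x,i}=\pm1 .
\end{equation}
The $N$ Ising spins of one site interact through fixed nonnegative pair couplings, the same at all sites. The case $N=1$ is the Ising model. The Ising model of spin $S$ is obtained with $N=2S$ \cite{G69}. The choice $N=2$ also gives the Blume--Capel spin, whose values $-1,0,1$ have weights $1,z,1$ with $0<z\le2$.

Neighbouring spins interact with the weight $\exp(K\varphi_x\varphi_y)$. Let $K_c$ be the value of $K$ above which there is spontaneous magnetization.

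Let $\Phi$ be a real function of finitely many spins, and let $\Phi_x$ be its translates. We assume only that, in at least one configuration, changing $\varphi_0$ changes $\sum_x\Phi_x$. The perturbed system has the weight
\begin{equation}
\exp\Big(K_c\sum_{\langle xy\rangle}\varphi_x\varphi_y+s\sum_x\Phi_x+h\sum_x\varphi_x\Big),
\end{equation}
and $P(s,h)$ denotes its pressure per site. The perturbation need not be ferromagnetic.

Let $\nu$ be any translation-invariant Gibbs state at $(s,h)=(s,0)$, and let $\nu_c$ be one at $(0,0)$. We put
\begin{equation}
M=|\nu(\varphi_0)|,\qquad \delta\rho_0=\nu(\Phi)-\nu_c(\Phi).
\end{equation}
When $\Phi$ has the symmetry of the disordered phase, $\delta\rho_0$ is the change of a symmetric density, such as the energy or the concentration of magnetic atoms. Below, $c$ and $C$ are positive constants that depend only on the model and on $\Phi$, and may change from line to line.

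Our main result is the following. {\em For all $|s|\le1$ and all such states $\nu$,}
\begin{equation}
M^3\le C\,|\delta\rho_0| .
\label{cube}
\end{equation}

The proof uses a bound on the critical isotherm,
\begin{equation}
P(0,h)-P(0,0)\le C_1|h|^{6/5},
\label{iso}
\end{equation}
which is proved in the next section. Translation-invariant Gibbs states are tangent to the pressure \cite{Georgii}. For $h\ge0$ this gives
\begin{equation}
P(0,\pm h)\ge P(s,0)-s\,\nu(\Phi)\pm h\,\nu(\varphi_0),\qquad
P(s,0)\ge P(0,0)+s\,\nu_c(\Phi).
\end{equation}
Adding these inequalities, with the sign of $\nu(\varphi_0)$ in the first, we find $s\,\delta\rho_0\ge hM-C_1h^{6/5}$. The choice $h=(M/2C_1)^5$ yields
\begin{equation}
M^6\le C\,s\,\delta\rho_0 .
\label{six}
\end{equation}

It remains to compare $s$ with $\delta\rho_0$. We use a quantitative form of the strict convexity of the pressure \cite{GR}. On a large torus $\Lambda$, the second derivative in $s$ of the logarithm of the partition function is the variance of $\sum_x\Phi_x$. Let $r$ bound the diameter of all interactions. Choose at least $c|\Lambda|$ sites at mutual distances greater than $r$, and condition on all the other spins. The chosen spins become independent, and $\sum_x\Phi_x$ becomes a sum of functions of one chosen spin each.

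For $|s|\le1$, every pattern of spins within distance $r$ of a chosen site has probability at least $c$. For one of these patterns the corresponding function is not constant, so its conditional variance is at least $c$. The total variance is therefore at least $c|\Lambda|$. Hence $P(s,0)-cs^2/2$ is convex on $[-1,1]$. Since $\nu(\Phi)$ and $\nu_c(\Phi)$ are slopes of $P$ at $s$ and at $0$,
\begin{equation}
s\,\delta\rho_0\ge cs^2 .
\label{strict}
\end{equation}
Thus $|s|\le C|\delta\rho_0|$, and (\ref{six}) gives (\ref{cube}).

\section{The critical isotherm}

For $N=1$, Eq.~(\ref{iso}) is not new. Proposition 3.2 of Ref.~\cite{LMX} and the infrared bound give it in large-deviation form. We give a full proof because general $N$ is needed.

The plan is the one described in Ref.~\cite{LMX}. One counts the marks left by the field on a random current, and one bounds the four-point function from below using a single bubble diagram. Those authors attribute an inequality of the latter kind to Huang. Our derivation of it adapts the exchange argument of Lyons, Peres and Schramm for loop-erased walks \cite{LPS}.

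Consider first any finite graph with Ising spins, couplings $J_e>0$ and zero field. Put
\begin{equation}
G(x,y)=\langle\sigma_x\sigma_y\rangle,\qquad \chi(u)=\sum_xG(x,u),\qquad B(u)=\sum_vG(u,v)^2 .
\end{equation}
Let $U_4$ be the fourth cumulant of the spins, and let $U=-\sum U_4(x,y,x',y')$, summed over all four points. We shall prove that
\begin{equation}
U\ge\frac19\sum_u\frac{\chi(u)^4}{B(u)} .
\label{bubble}
\end{equation}

{\em Currents.} We use the random current representation \cite{Aiz}. A current $n$ assigns a nonnegative integer to each edge and has weight $\prod_eJ_e^{n_e}/n_e!$. Its sources are the vertices of odd total current. The symbol $xy$ denotes the source set $\{x,y\}$, which is empty if $x=y$. All weights are divided by $Z$, the total weight of sourceless currents.

For a set $F$ of edges, $Z_F$ and $G_F$ refer to the graph with $F$ deleted. By the Griffiths inequality, $G_F\le G$. For a set $R$ of vertices, $\bar R$ is the set of edges touching $R$. We put $G_R(x,y)=G_{\bar R}(x,y)$ if $x,y\notin R$, and $G_R(x,y)=0$ otherwise.

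Let $[A,A';{\cal E}]$ be the weight of the pairs of currents with sources $A$ and $A'$ whose sum satisfies ${\cal E}$. Let $W_{xy}(R)$ be the weight of the pairs with sources $xy$ and $\emptyset$ for which the cluster of $x$ has vertex set $R$. Then $\sum_RW_{xy}(R)=G(x,y)$. The switching lemma, followed by conditioning on the cluster of $x'$, gives \cite{Aiz}
\begin{equation}
-\frac12U_4(x,y,x',y')=[xy,x'y';x\leftrightarrow x']=\sum_RW_{x'y'}(R)\,\big(G(x,y)-G_R(x,y)\big).
\label{u4}
\end{equation}
The switching lemma also shows that, for $u\in R$, $W_{xy}(R)$ equals the weight of the pairs with sources $xu$ and $uy$ for which the cluster of $u$ is $R$. In particular,
\begin{eqnarray}
\sum_{R\ni u}W_{xy}(R)&=&G(x,u)G(u,y),\label{one}\\
\sum_{R\ni u,v}W_{xy}(R)&\le&G(u,v)\big(G(x,u)G(v,y)+G(x,v)G(u,y)\big).\label{two}
\end{eqnarray}

Inequality (\ref{two}) is from Ref.~\cite{ADC}. To check it, switch at $u$ and condition on the cluster of $v$. The left side becomes
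\[
\sum_RW_{vv}(R)\big(G(x,u)G(u,y)-G_R(x,u)G_R(u,y)\big).
\]
Now apply $ab-a'b'\le a(b-b')+b(a-a')$, valid for $a'\le a$ and $b'\le b$. The result follows from $\sum_RW_{vv}(R)(G-G_R)(x,u)=G(x,v)G(v,u)$, which is (\ref{one}).

{\em Trails.} Order the edges. Given a current with sources $xy$, start at $x$. At each step, inspect in order the uninspected edges at the present vertex, and cross the first one that carries an odd current. Stop when there is none. By parity, the resulting trail $\gamma$ ends at $y$. This is a version of the backbone of Ref.~\cite{Aiz}.

For an initial segment $\omega$ of a trail, let $\omega^*$ be its last vertex, and let $\bar\omega$ be the set of edges inspected up to the arrival there. For a complete trail, $\bar\gamma$ contains all inspected edges. Define
\begin{equation}
\zeta(F)=\frac{Z_F}{Z}\prod_{e\in F}\cosh J_e,\qquad
\rho(\omega)=\zeta(\bar\omega)\prod_{e\in\omega}\tanh J_e ,
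\end{equation}
and define $\rho(\gamma)$ in the same way. The currents with trail $\gamma$ have weight $\rho(\gamma)$. The currents with sources $xy$ whose trail begins with $\omega$ have weight $\rho(\omega)G_{\bar\omega}(\omega^*,y)$.

The number $\zeta(F)$ is the probability that a sourceless current is even on $F$, so it decreases with $F$. The Griffiths inequality gives $Z_{F\cup F'}Z\ge Z_FZ_{F'}$ for disjoint $F$ and $F'$. Hence, for all $F$ and $F'$,
\begin{equation}
X(F,F')=\frac{\zeta(F\cup F')}{\zeta(F)\zeta(F')}\ge1 .
\end{equation}
The trails of the graph with $F$ deleted are the original trails that cross no edge of $F$. Summing over these trails from $x$ to $y$, we get
\begin{equation}
G_F(x,y)=\sum_\gamma\rho(\gamma)X(\bar\gamma,F)\ge\sum_\gamma\rho(\gamma).
\label{del}
\end{equation}

{\em Reduction to independent objects.} The weight $W_{x'y'}(R)$ is $(Z_{\bar R}/Z)^2$ times a factor that depends only on the edges inside $R$. Suppose that $R$ and $\gamma$ have no common vertex. Then none of these inner edges is in $\bar\gamma$. In the graph with $\bar\gamma$ deleted, the weight of $R$ is therefore at least $W_{x'y'}(R)X(\bar\gamma,\bar R)^2$. Consequently,
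\begin{equation}
\sum_{R:\,R\cap\gamma=\emptyset}W_{x'y'}(R)X(\bar\gamma,\bar R)^2\le G_{\bar\gamma}(x',y')\le G(x',y').
\end{equation}
Insert the equality in (\ref{del}) into (\ref{u4}), and use $X\le(1+X^2)/2$. This gives
\begin{equation}
-U_4(x,y,x',y')\ge\sum_{\gamma:x\to y}\rho(\gamma)\sum_{R:\,R\cap\gamma\ne\emptyset}W_{x'y'}(R).
\end{equation}

We now sum over the four points and cut $\gamma$ at its first visit to $R$. Let ${\cal P}$ be the set of pairs $(\omega,R)$ such that $\omega$, started anywhere, first visits $R$ at its last step. With $W=\sum_{x',y'}W_{x'y'}$ and $\chi_\omega(u)=\sum_yG_{\bar\omega}(u,y)$, we obtain
\begin{equation}
U\ge\Pi=\sum_{(\omega,R)\in{\cal P}}\rho(\omega)W(R)\chi_\omega(\omega^*).
\label{Pi}
\end{equation}

{\em Exchange of arms.} Fix $u$. Take four independent currents $n_i$ with sources $ux_i$, and sum over the points $x_i$. The total weight is $\chi(u)^4$. Let $\gamma_1$ be the trail of $n_1$ from $x_1$ to $u$. For $i=2,3,4$, let $\gamma_i$ be the trail of $n_i$ from $u$ to $x_i$, and let $\tau_i$ be the first time at which $\gamma_1$ visits a vertex of $\gamma_i$. By symmetry, the event $\tau_3\ge\min(\tau_2,\tau_4)$ has weight at least $\frac23\chi(u)^4$.

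Let $R$ be the cluster of $u$ in $n_2+n_4$. It contains $\gamma_2$ and $\gamma_4$. Let $\omega$ be the part of $\gamma_1$ up to its first visit to $R$. On the above event, $\gamma_3$ avoids every vertex that $\omega$ visits before its last step. Each edge of $\bar\omega$ touches such a vertex, so $\gamma_3$ crosses no edge of $\bar\omega$.

By (\ref{del}), the total weight of such trails $\gamma_3$ is at most $\chi_\omega(u)$. The currents $n_1$ that begin with $\omega$ have weight $\rho(\omega)G_{\bar\omega}(\omega^*,u)$. The pairs $(n_2,n_4)$ with cluster $R$ have weight $W(R)$. Therefore
\begin{equation}
\frac23\chi(u)^4\le\sum_{(\omega,R)\in{\cal P},\ R\ni u}\rho(\omega)W(R)\,G_{\bar\omega}(\omega^*,u)\chi_\omega(u).
\label{exch}
\end{equation}

{\em Second moment.} Attach to each $(\omega,R)\in{\cal P}$ a further set $R'$. Its weight is $\sum_yW_{\omega^*y}(R')$, computed in the graph with $\bar\omega$ deleted. Multiplying by $\rho(\omega)W(R)$, we obtain a measure $\pi$ on triples $(\omega,R,R')$, of total mass $\Pi$. Put
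\begin{equation}
Y=\sum_{u\in R\cap R'}\frac1{B(u)},\qquad I=\sum_u\frac{\chi(u)^4}{B(u)} .
\end{equation}
Equations (\ref{one}) and (\ref{exch}) give $\pi(Y)\ge\frac23I$.

By (\ref{two}), the sets $R'$ containing both $u$ and $v$ have weight at most
\[
G(u,v)\big(G_{\bar\omega}(\omega^*,u)\chi(v)+G_{\bar\omega}(\omega^*,v)\chi(u)\big).
\]
For fixed $R$, a trail has at most one initial segment $\omega$ with $(\omega,R)\in{\cal P}$. The sum of $\rho(\omega)G_{\bar\omega}(\omega^*,u)$ over these segments is thus at most $\chi(u)$. Summing over $\omega$ and $R'$ therefore gives at most $2\chi(u)G(u,v)\chi(v)$. By (\ref{two}) again, the sum of $W(R)$ over $R\ni u,v$ obeys the same bound. Hence
\begin{equation}
\pi(Y^2)\le4\sum_{u,v}\frac{\chi(u)^2}{B(u)}\,G(u,v)^2\,\frac{\chi(v)^2}{B(v)}\le4I,
\end{equation}
where the last step uses $2ab\le a^2+b^2$. The Cauchy--Schwarz inequality gives $\Pi\ge\pi(Y)^2/\pi(Y^2)\ge I/9$. Together with (\ref{Pi}), this proves (\ref{bubble}).

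{\em The field.} We return to the ferromagnet at $K_c$, in a finite box with free boundary conditions. Let $V$ be the set of its Ising spins $\sigma_{x,i}$. The infrared bound \cite{FSS,MMS}, which holds for this class of spins \cite{ADC,DP}, states that $\langle\varphi_x\varphi_y\rangle\le C/(1+|x-y|)$ at zero field, uniformly in the box. All correlations are nonnegative, so $\langle\sigma_{x,i}\sigma_{y,j}\rangle$ is at most $N^2$ times this bound. The bound persists when couplings are lowered. In particular, an infinite coupling inside a site may be treated as a limit of finite ones.

For $D\subset V$, let a superscript $D$ refer to the zero-field model restricted to $D$. For $u\in D$, split the sum $B^D(u)$ at the distance $\ell=\chi^D(u)^{1/2}\ge1$. This gives $B^D(u)\le C\ell+C\chi^D(u)/\ell\le C\chi^D(u)^{1/2}$. Then (\ref{bubble}) implies
\begin{equation}
U^D\ge c\sum_{u\in D}\chi^D(u)^{7/2}.
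\label{UD}
\end{equation}

Apply the field $b=h/N>0$ to each Ising spin, and let $m(b)$ be the mean magnetization per Ising spin. Represent the field by an extra vertex $g$, joined to every spin with coupling $b$. Take two independent sourceless currents on the enlarged graph, with expectation ${\rm E}$. Let $D$ be the set of spins not connected to $g$ in their sum.

The switching lemma gives $\langle\sigma_u\sigma_v\rangle-\langle\sigma_u\rangle\langle\sigma_v\rangle=[uv,\emptyset;u\not\leftrightarrow g]$. Conditioning on the cluster of $g$, we get
\begin{equation}
|V|\,m'(b)={\rm E}\sum_{u\in D}\chi^D(u).
\label{susc}
\end{equation}

Call each unit of current on an edge at $g$ a mark. The expected number of marks in the two currents is $2b|V|m$. Remove $g$, and let ${\cal N}$ be the number of clusters that carry exactly two marks from each current. There are at least $4{\cal N}$ marks.

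Erasing the four marks of such a cluster leaves currents with sources $xy$ and $x'y'$. These four points lie in one cluster, which is not connected to $g$. Each erased pair has weight $b^2/2$ per ordered pair of points. Conditioning on the cluster of $g$ and using (\ref{u4}) in $D$, we find
\begin{equation}
{\rm E}\,{\cal N}=\frac{b^4}{4}\sum_{x,y,x',y'}[xy,x'y';x\leftrightarrow x',\ x\not\leftrightarrow g]=\frac{b^4}{8}\,{\rm E}\,U^D .
\end{equation}
Thus $|V|m\ge\frac14b^3\,{\rm E}\,U^D$. By (\ref{UD}), (\ref{susc}) and Jensen's inequality,
\begin{equation}
m\ge c\,b^3\,(m')^{7/2}.
\end{equation}
Equivalently, $(m^{5/7})'\le Cb^{-6/7}$. In a finite box $m(0)=0$, so $m\le Cb^{1/5}$, uniformly in the box. One more integration and the thermodynamic limit give (\ref{iso}).

\section{The cube law and the critical phenomena in ferromagnets}

Take first for $\Phi$ the exchange energy, so that $s=K-K_c$. Let $\varepsilon$ be the nearest-neighbour correlation $\nu(\varphi_x\varphi_y)$, averaged over the three directions, and let $\varepsilon_c$ be its critical value. Equation (\ref{cube}) becomes
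\begin{equation}
M^3\le C_0\,(\varepsilon-\varepsilon_c),\qquad K\ge K_c .
\label{energy}
\end{equation}
The restriction $s\le1$ has been dropped. Indeed, $M\le1$, and for $s\ge1$ the difference $\varepsilon-\varepsilon_c$ is bounded below by (\ref{strict}) and convexity. So the cube law holds as an inequality on the rigid lattice, for every spin, when the temperature is replaced by the energy.

In the next two models $N=1$. The correlation $\varepsilon(K)$ is then a single-valued, continuous, increasing function. For $K>K_c$ this follows from Ref.~\cite{Bod}. For $K\le K_c$ the magnetization vanishes, by (\ref{iso}) and monotonicity, and the Gibbs state is unique. We write $M$ for the spontaneous magnetization. As usual \cite{Fisher}, each constraint is imposed through a Lagrange multiplier.

Consider the compressible ferromagnet of Baker and Essam \cite{BE}. A bond with elongation $\xi$ has the energy $k\xi^2/2-(J-J'\xi)\sigma_x\sigma_y$, where $k>0$ and $J'\ne0$. A tension $\lambda$ adds the term $-\lambda\xi$ and is chosen to fix the mean elongation $\bar\xi$, that is, the volume. The Gaussian integration over the elongations gives an Ising model with
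\begin{equation}
TK=J-\lambda J'/k,\qquad k\bar\xi=\lambda-J'\varepsilon(K).
\end{equation}
Eliminating $\lambda$, we have
\begin{equation}
TK+\Gamma\varepsilon(K)=J-J'\bar\xi,\qquad \Gamma=J'^2/k .
\end{equation}
Suppose that the right side exceeds $\Gamma\varepsilon_c$, so that there is a transition. The left side increases with $K$. Hence $K$ is uniquely determined, and $M>0$ exactly when $T<T_c=(J-J'\bar\xi-\Gamma\varepsilon_c)/K_c$. For such $T$,
\[
\Gamma(\varepsilon-\varepsilon_c)=T_cK_c-TK\le K_c(T_c-T).
\]
By (\ref{energy}),
\begin{equation}
0<M^3\le\frac{C_0K_c}{\Gamma}\,(T_c-T),\qquad 0<T<T_c .
\label{BElaw}
\end{equation}

Consider next annealed bond dilution \cite{Syozi,TB}. Each bond is either empty, with weight $1$, or occupied, with weight $\exp(\mu+L\sigma_x\sigma_y)$, where $L=J/T$. The chemical potential $\mu$ fixes the concentration $p$ of occupied bonds. Summing over the occupations gives an Ising model with
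\[
e^{2K}=\frac{1+e^{\mu+L}}{1+e^{\mu-L}} .
\]
As $\mu$ increases, $K$ runs through $(0,L)$. A bond between parallel spins is occupied with probability $q_+$, and a bond between antiparallel spins with probability $q_-$, where
\begin{equation}
q_+=\frac{1-e^{-2K}}{1-e^{-2L}},\qquad q_-=e^{2K-2L}q_+ .
\end{equation}
The constraint therefore reads $p=Q(K,\varepsilon(K))$, with
\begin{equation}
Q(K,\varepsilon)=\frac{1+\varepsilon}{2}\,q_++\frac{1-\varepsilon}{2}\,q_- .
\end{equation}
The function $Q$ increases in each argument, so the constraint determines $K$ uniquely.

For $L>K_c$, put $p_c(T)=Q(K_c,\varepsilon_c)$. This is a smooth function of $e^{-2L}$. As $T$ falls from $J/K_c$ to zero, it decreases strictly from $1$ to $p_0=(1-e^{-2K_c})(1+\varepsilon_c)/2$. Fix $p$ with $p_0<p<1$, and define $T_c$ by $p_c(T_c)=p$. Then $K>K_c$, and so $M>0$, exactly when $T<T_c$. In that case
\begin{equation}
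p-p_c(T)\ge Q(K_c,\varepsilon)-Q(K_c,\varepsilon_c)\ge\frac12(1-e^{-2K_c})(1-e^{2K_c-2L})(\varepsilon-\varepsilon_c).
\end{equation}
The coefficient on the right is bounded below, because $L>J/T_c>K_c$. The left side is $p_c(T_c)-p_c(T)$, which is at most $C(T_c-T)$. By (\ref{energy}),
\begin{equation}
0<M^3\le C\,(T_c-T),\qquad 0<T<T_c ,
\label{dillaw}
\end{equation}
where $C$ depends on $p$ and $J$.

Annealed site dilution is described by the Blume--Capel spin, with $\varphi_x=0$ standing for a vacancy. Take a critical point with vacancy weight $z\le2$, and take $\Phi=\varphi_0^2$. Then $\delta\rho_0$ is the excess concentration of magnetic atoms. Equation (\ref{cube}) shows that, at this temperature, $M$ is at most a constant times the cube root of that excess. For this model we have not derived the corresponding bound in $T_c-T$.

The bounds can be compared with the expected behaviour. The conformal bootstrap \cite{Kos} gives $\beta\approx0.3264$ and $\alpha\approx0.110$ for the rigid lattice. The true exponent in (\ref{energy}), (\ref{BElaw}) and (\ref{dillaw}) should then be $\beta/(1-\alpha)\approx0.367$ \cite{Fisher}. The proved value $1/3$ is within ten per cent of this. Since $0.3264<1/3$, the bound $M^3\le C(T_c-T)$ is expected to be false on the rigid lattice. The constraints in (\ref{BElaw}) and (\ref{dillaw}) therefore cannot be dropped.

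\section{Conclusion}

The symmetric density controls the order parameter of a three-dimensional Ising ferromagnet through the inequality $M^3\le C|\delta\rho_0|$. No linear term in the free energy is needed. The exponent $1/3$ comes from the infrared bound, which makes a magnetization $M$ cost a free energy of at least order $M^6$, and from the convexity of the pressure. When a fixed volume or a fixed bond concentration keeps the energy change at most linear in $T_c-T$, the inequality gives $\beta\ge1/3$.

The result is one-sided and does not determine $\beta$. It does not cover quenched disorder, vector spins or crystals with shear rigidity, and it is not offered as an explanation of the measurements on MnF$_2$.

\end{document}
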